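\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Single-shot counting and loading of the topological bound states of a quantum walk with cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topological bound states of a chiral quantum walk can be counted in a single run, with no averaging. A band insulator of fermions performs $L$ half-steps of the walk, separated by uniform spin rotations whose angles depend only on $L$ and on a lower bound $\Delta$ for the bulk gap. The number of atoms in a window around an interface then changes by the jump in the winding number, at quasienergy $0$ or $\pi$ as desired. The probability of any other outcome is $O(Le^{-2\kappa L})$, where $\cosh\kappa=1/\cos(\Delta/2)$. This holds with arbitrary disorder that preserves the gap, and with strong interactions at the interface. We prove that no protocol which transfers the invariant as a charge has a better worst-case exponent, even if it uses interactions, ancillas and feedback. When the bound states are spectrally isolated, the same sequence leaves one atom in each bound state of a chosen chirality and marks all other atoms for removal, again with the optimal exponent.
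\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Discrete time quantum walks are among the simplest periodically driven systems with topological phases \cite{Kitagawa}. In one dimension, a walk with chiral symmetry has two winding numbers, $\nu_0$ and $\nu_\pi$. Where one of them changes in space, states are bound at the corresponding quasienergy \cite{Asboth,Cedzich}. Mugel \emph{et al.}\ \cite{Mugel} designed such a walk for atoms in a spin dependent superlattice, and proposed a way to observe its bound state. A wavepacket is released at the interface, the unbound part escapes during some fifty steps, and the remainder is identified from its averaged spin distribution. The bound state is populated only to the extent that it overlaps with the wavepacket.

Later methods give access to the invariants themselves. The mean chiral displacement approaches a winding number at long times \cite{Cardano,Maffei}. It has been measured in disordered atomic wires \cite{Meier} and, most recently, at infinite temperature for both Floquet invariants \cite{Moca}. With engineered losses, the mean displacement is exactly quantised \cite{Rudner,Rakovszky}. In these schemes a run returns a random position or occupation pattern, and the integer appears only in the mean. A winding number has also been extracted from a single optical image \cite{Roberts}, where the averaging is done by broadband light.

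Particle numbers, by contrast, can be sharp. Examples are the smoothly sampled charge of a soliton in the ground state \cite{Kivelson,Ruostekoski} and the charge moved by an adiabatic pump \cite{Thouless,RiceMele,Bachmann}. Pumps can be accelerated with controls designed for a given Hamiltonian \cite{Malikis,Chiel,LiuKeLee,YuWuWang}. For chiral drives whose bulk evolution over a period is trivial, Liu, Harper and Roy related the edge modes to a quantised flow at half period \cite{Liu}.

In this paper, we make each invariant of any gapped walk of the type of Ref.~\cite{Mugel} appear as a sharp atom number, and we determine the best possible rate at which the error can fall. Neither the couplings nor the shape of the interface need be known. For $L$ half-steps and a bulk gap of at least $\Delta$, let
\begin{equation}
\label{eq:eps}
\epsilon=\frac{1}{\cosh(\kappa L)},\qquad
\kappa=\ln\tan\frac{\pi+\Delta}{4}\ge\frac{\Delta}{2}.
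\end{equation}
One run returns the net number of bound states with failure probability $O(L)\,\epsilon^2$, whatever the size of the system. Every protocol that reads this number as a transferred charge fails with probability at least $\epsilon^2$ on some walk. We obtain a similar pair of bounds for loading the bound states with atoms.

Our rotation angles are those of the fixed-point search algorithm of Yoder, Low and Chuang \cite{YLC,Li}, an instance of quantum signal processing \cite{Gilyen}. The spectra and topological invariants of such operator sequences are studied in Ref.~\cite{Kiumi}, and Yu and Gao have used related sequences to prepare translation invariant two dimensional topological states \cite{YuGao}. What we add is the single-shot measurement, the loading scheme, their many-body error bounds and the matching lower bounds.

We describe the experiment in Sec.~\ref{sec:Exp} and compute its evolution operator in Sec.~\ref{sec:Model}. In Sec.~\ref{sec:Topo}, we relate the transferred charge to the winding numbers. The counting and loading results are derived in Sec.~\ref{sec:Detect}, and the lower bounds in Sec.~\ref{sec:Optimal}. In Sec.~\ref{sec:JR}, we apply the count to unprotected states which imitate topological ones. Appendices \ref{app:Cheb}, \ref{app:Local} and \ref{app:Gap} contain a polynomial identity, the locality estimates and the gaps of the uniform walk.

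\section{Experimental proposal}
\label{sec:Exp}

We start from the setup of Ref.~\cite{Mugel}. Two-state atoms tunnel in a spin dependent superlattice, and periodic Raman pulses act as the coin. We use the basis of that work in which the spin labels are exchanged on odd sites. The chiral symmetry operator is then $\Gamma=\sigma_3$. Each site has a $+$ orbital and a $-$ orbital, labelled by $\Gamma$. The $+$ orbital has spin $\uparrow$ on even sites and spin $\downarrow$ on odd sites.

In this basis, a coin pulse generates rotations about $\sigma_2$. A pulse without momentum transfer, with suitable phase, generates rotations about $\sigma_1$. Spatially uniform pulses of the two kinds therefore produce the operation
\begin{equation}
\label{eq:kick}
e^{i\phi\Gamma}=e^{i\pi\sigma_2/4}\,e^{i\phi\sigma_1}\,e^{-i\pi\sigma_2/4},
\end{equation}
which we call a kick.

The atoms are fermions, with their interaction tuned close to zero. They are prepared as a band insulator with one atom per site, polarised along $\sigma_1$. The pulse $e^{i\pi\sigma_2/4}$ brings all of them into the $+$ orbitals. The walk is then run for an odd number $L$ of half-steps, with a kick between consecutive half-steps.

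We will see that this sequence moves the bulk atoms to the $-$ orbitals, while an atom in a zero energy bound state keeps its chirality. To count the bound states, one counts the atoms in a window containing the interface, which requires no spin resolution. To isolate the bound states, one removes the atoms with $\Gamma=-1$. This can be done by applying $e^{-i\pi\sigma_2/4}$, expelling the atoms with $\sigma_1=-1$, and rotating back.

\section{Model}
\label{sec:Model}

In this section, we define the walk and the kicks, and find the single-particle evolution operator of the whole sequence.

\subsection*{Half-step operator}

We set the period, the site spacing and $\hbar$ to one. The walk is generated by
\begin{equation}
\label{eq:H}
\begin{split}
H_S&=\sum_{n}\ket{n+1}\bra{n}\otimes(J_n\sigma_1-i\delta_n\sigma_2)+\text{H.c.},\\
H_\theta&=\sum_n\theta_n\ket{n}\bra{n}\otimes\sigma_2 .
\end{split}
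\end{equation}
This is the model of Ref.~\cite{Mugel}, except that all three real parameters may be arbitrary bounded functions of $n\in\mathbb Z$. We let $h$ be an upper bound on $|J_n|+|\delta_n|$.

Both Hamiltonians anticommute with $\Gamma$. One period is $U=G'G=e^{-iH_F}$, where the two half-steps are
\begin{equation}
\label{eq:G}
G=e^{-iH_S/2}e^{-iH_\theta/2}=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\quad G'=\Gamma G^\dagger\Gamma .
\end{equation}
The blocks refer to the projectors $P_\pm=(1\pm\Gamma)/2$, and each is an operator on $\ell^2(\mathbb Z)$. Multiplying out $G'G$ and using the unitarity of $G$, we obtain
\begin{equation}
\label{eq:cos}
\cos^2\frac{H_F}{2}=\frac{2+U+U^\dagger}{4}
=\begin{pmatrix}a^\dagger a&0\\0&d^\dagger d\end{pmatrix}.
\end{equation}
We say that the walk has gap $\Delta$, with $0<\Delta<\pi$, if no quasienergy $E$ lies in $(-\Delta,\Delta)$. By Eq.~\eqref{eq:cos}, this means that $\|a\|$ and $\|d\|$ are at most $\gamma\equiv\cos(\Delta/2)=1/\cosh\kappa$. No gap at $E=\pi$ is assumed.

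\subsection*{Complete sequence}

For $j=1,\dots,L-1$, the kicks are \cite{YLC}
\begin{equation}
\label{eq:phi}
K_j=e^{i\phi_j\Gamma},\quad
\phi_j=\arctan t_j,\quad
t_j=\sin\frac{\Delta}{2}\tan\frac{\pi j}{L}.
\end{equation}
The full evolution operator is
\begin{equation}
\label{eq:V}
V=GK_{L-1}G'\cdots K_2G'K_1G=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
Let $T_L$ be the Chebyshev polynomial of degree $L$. Since $L$ is odd and $T_L(1/\gamma)=1/\epsilon$, the equation
\begin{equation}
\label{eq:F}
x\,s(x^2)=\epsilon\,T_L(x/\gamma)
\end{equation}
defines a real polynomial $s$ with $s(1)=1$. We now show that, for every walk,
\begin{equation}
\label{eq:blocks}
A=a\,s(a^\dagger a),\quad D=d\,s(d^\dagger d),\quad C=c\,\tilde s(a^\dagger a),
\end{equation}
where $\tilde s$ is another polynomial.

The angles sum to zero, because $\phi_{L-j}=-\phi_j$. We may therefore replace each $K_j$ by
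\begin{equation}
\bar K_j=e^{-i\phi_j}K_j=(1+z_j)P_+-z_j\Gamma,\quad z_j=\frac{1-it_j}{1+it_j}.
\end{equation}
Let $G_j$ equal $G$ for odd $j$ and $G'$ for even $j$. Define $V_0=\bar K_0=1$ and $V_{j+1}=G_{j+1}\bar K_jV_j$, so that $V_L=V$. Equation \eqref{eq:G} gives $G_{j+1}\Gamma G_j=\Gamma$. Hence, for $j\ge1$,
\begin{equation}
V_{j+1}=(1+z_j)G_{j+1}P_+V_j-z_j\Gamma\bar K_{j-1}V_{j-1}.
\end{equation}
As $P_+\Gamma\bar K_{j-1}=P_+$, the blocks $A_j=P_+V_jP_+$ satisfy
\begin{equation}
(1+it_j)A_{j+1}+(1-it_j)A_{j-1}=2a_{j+1}A_j ,
\end{equation}
where $a_j$ equals $a$ for odd $j$ and $a^\dagger$ for even $j$. Consider the polynomials defined by $F_0=1$, $F_1=x$ and
\begin{equation}
\label{eq:rec}
(1+it_j)F_{j+1}+(1-it_j)F_{j-1}=2xF_j .
\end{equation}
By induction, $A_j$ is obtained from $F_j$ by replacing $x^m$ with the alternating product $\cdots aa^\dagger a$ of $m$ factors. We prove in Appendix \ref{app:Cheb} that $F_L(x)=\epsilon T_L(x/\gamma)$, which gives the formula for $A$. Repeating the argument with $\Gamma\to-\Gamma$ and $t_j\to-t_j$ conjugates the coefficients of $F_L$. These are real, so the formula for $D$ follows.

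To find $C$, let $P'=G^\dagger P_+G$. Both $K_j$ and $G'K_jG=\Gamma G^\dagger(\Gamma K_j)G$ are polynomials in the projectors $P_+$ and $P'$, and so is $G^\dagger V$. Acting on the $+$ orbitals, a product of these projectors reduces to $(a^\dagger a)^m$ or $P'(a^\dagger a)^m$. Terms of the second kind do not contribute to $C$, since $P_-GP'=0$. This completes the proof of Eq.~\eqref{eq:blocks}.

Because $|T_L|\le1$ on $[-1,1]$, every walk with gap $\Delta$ satisfies
\begin{equation}
\label{eq:small}
\|A\|\le\epsilon,\qquad\|D\|\le\epsilon .
\end{equation}
The sequence thus reverses the chirality of every state, up to an amplitude $\epsilon$.

\subsection*{Sequence for quasienergy $\pi$}

The derivation used only the unitarity of $G$ and the relation $G'=\Gamma G^\dagger\Gamma$. It therefore applies to the half-step $\sigma_1G$, whose partner is $-G'\sigma_1$ and whose period is $-U$. This replacement exchanges the quasienergies $0$ and $\pi$, and the blocks $a$ and $c$. Since $\sigma_1K_j\sigma_1=K_j^{-1}$, the resulting evolution is $\pm\sigma_1V_\pi$, where $V_\pi$ is Eq.~\eqref{eq:V} with
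\begin{equation}
\label{eq:pi}
\phi_j\to(-1)^j\phi_j .
\end{equation}
The final $\sigma_1$ moves no atoms. Our counting and loading results for $E=0$ therefore hold for $E=\pi$ when the odd kicks are reversed. In that case $\Delta$ is the gap around $\pi$, and the atoms to be removed have $\Gamma=+1$.

\section{Topological properties of the kicked walk}
\label{sec:Topo}

We will see in this section that the sequence carries $\nu_0$ atoms across any bond of a gapped walk. We first recall the form which the invariants take without translation symmetry \cite{Cedzich}.

Choose a bond, which we call the cut, and let $\Theta$ project onto the sites to its right. The commutator $[\Theta,H_S]$ has finite rank. By Duhamel's formula, all blocks of $G$ and $V$ then have trace class commutators with $\Theta$. For an invertible operator $X$ with this property, we define
\begin{equation}
\label{eq:nu}
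\nu[X]=\Tr\big(X^{-1}[\Theta,X]\big)=-\ind(\Theta X\Theta).
\end{equation}
Here $\ind Y=\dim\ker Y-\dim\ker Y^\dagger$ is taken on the range of $\Theta$. The second equality is Calder\'on's formula, $\ind Y=\Tr(1-Y'Y)-\Tr(1-YY')$, which holds whenever both operators are trace class \cite{Hormander}. We have applied it with $Y'=\Theta X^{-1}\Theta$. Thus $\nu[X]$ is an integer. It equals $1$ for the shift to the right, and $\nu[XY]=\nu[X]+\nu[Y]$ by cyclicity of the trace.

In a walk with gap $\Delta$, both $c^\dagger c=1-a^\dagger a$ and $cc^\dagger=1-dd^\dagger$ are at least $1-\gamma^2$, so $c$ is invertible. Similarly, a gap at $\pi$ makes $a$ invertible. The invariants are
\begin{equation}
\nu_0=\nu[c],\qquad\nu_\pi=\nu[a].
\end{equation}
For a uniform walk, they are the winding numbers of Refs.~\cite{Asboth,Mugel}, up to an overall sign set by the orientation of the Brillouin zone.

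Suppose that a walk coincides with a gapped walk $1$ far to the left, and with a gapped walk $2$ far to the right. Let it have $n_\pm$ states with $E=0$ and $\Gamma=\pm1$. By Eq.~\eqref{eq:cos}, $n_+-n_-$ is the index of $c$ on the whole line. Up to a compact operator, $c$ is the direct sum of the half-line restrictions of the corresponding blocks of the two bulk walks. Equation \eqref{eq:nu} then gives the bulk-boundary correspondence \cite{Cedzich},
\begin{equation}
\label{eq:bb}
n_+-n_-=\nu_0^{(1)}-\nu_0^{(2)} .
\end{equation}

We return to a single walk with gap $\Delta$. The charge transferred across the cut is described by the trace class operator
\begin{equation}
q=V^\dagger\Theta V-\Theta=V^\dagger[\Theta,V].
\end{equation}
We write $q_{\alpha\beta}=P_\alpha qP_\beta$. When the $+$ orbitals are filled, $\Tr q_{++}$ is the mean transfer, and $q_{-+}$ generates its fluctuations. Subtracting a constant from $\Theta$ does not change $q$, so
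\begin{equation}
q_{-+}=B^\dagger(\Theta-\tfrac12)A+D^\dagger(\Theta-\tfrac12)C .
\end{equation}
From Eq.~\eqref{eq:small}, we conclude that
\begin{equation}
\label{eq:fluct}
\|q_{-+}\|\le\epsilon .
\end{equation}

To evaluate the mean, note that $C^\dagger C=1-A^\dagger A$ and $CC^\dagger=1-DD^\dagger$. Hence $C$ is invertible, with $\|C^{-1}\|\le(1-\epsilon^2)^{-1/2}$. The operator $\tilde s(a^\dagger a)=c^{-1}C$ is then a constant times a product of invertible factors $a^\dagger a-z$. Outside the spectrum of $a^\dagger a$, the integer $\nu[a^\dagger a-z]$ depends continuously on $z$, and it tends to zero as $z\to\infty$. This region of the complex plane is connected, so the integer vanishes throughout it. It follows that $\nu[C]=\nu[c]=\nu_0$.

The lower left block of $[\Theta,V]=Vq$ reads $[\Theta,C]=Cq_{++}+Dq_{-+}$. Inserting it in Eq.~\eqref{eq:nu} yields $\nu_0=\Tr q_{++}+\Tr(C^{-1}Dq_{-+})$, and therefore
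\begin{equation}
\label{eq:mean}
|\Tr q_{++}-\nu_0|\le\frac{\epsilon}{\sqrt{1-\epsilon^2}}\,\|q_{-+}\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Equations \eqref{eq:fluct} and \eqref{eq:mean} show that the same small block controls both the noise and the bias.

\section{Detection of the topological bound states}
\label{sec:Detect}

We now turn these estimates into statements about one run with finitely many atoms.

\subsection*{Counting in a single run}

Let $\hat N$ be the number of atoms in a window between two cuts, $1$ on the left and $2$ on the right. We call the $2r$ sites closest to a cut its zone. The operator $\hat f_y$ annihilates an atom in orbital $y$. The many-body Hamiltonian $\hat H(t)$, which includes the pulses, conserves the total atom number and may contain interactions. We require the following.
\begin{enumerate}
\item The only terms of $\hat H(t)$ which change $\hat N$ are the tunnelling terms on the two cuts.
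\item For each cut $i$, we can write $\hat H=\hat H_i+\hat W_i$. Here $\hat H_i$ is the quadratic Hamiltonian generating Eq.~\eqref{eq:V} for a reference walk with gap $\Delta$ and invariant $\nu_0^{(i)}$, and it has the same tunnelling on that cut as $\hat H$. The integral $\int dt\,\|[\hat W_i(t),\hat f_y]\|$ over the sequence is at most $\lambda$ for $y$ in the zone, and at most $g$ for all other $y$.
\item The initial state $\ket\Psi$ has a definite value $N_0$ of $\hat N$. In both zones, its $+$ orbitals are filled and its $-$ orbitals are empty.
\end{enumerate}
Ideal zones have $\lambda=0$. A nonzero $\lambda$ accounts for residual interactions, stray potentials and faulty pulse areas. Outside the zones, we assume neither a gap, nor chiral symmetry, nor weak interactions. We choose a positive integer $r$ with
\begin{equation}
\label{eq:r}
r\ge1.2\,hL+\ln\frac{420\,hL(1+g)}{\epsilon}.
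\end{equation}
For bounded local couplings $g=O(L)$, so $r=O(L)$ at fixed $h$ and $\Delta$.

Our main result is that a measurement of $\hat N$ after the sequence returns
\begin{equation}
\label{eq:count}
N=N_0+\nu_0^{(1)}-\nu_0^{(2)},
\end{equation}
except with probability
\begin{equation}
\label{eq:main}
p\le\big(4\sqrt r\,\epsilon+32\,hLr\lambda\big)^2 .
\end{equation}
For ideal zones this is $16r\epsilon^2$. When the interface is itself a chiral walk, Eq.~\eqref{eq:bb} identifies $N-N_0$ with the net number $n_+-n_-$ of bound states.

To prove this, let $\hat Q_i$ be the time integral of the Heisenberg current across cut $i$. By condition 1, the final number operator is $\hat N+\hat Q_1-\hat Q_2$. Its eigenvalues are integers, so $p$ is at most its mean square deviation from Eq.~\eqref{eq:count}. Since $\hat N\ket\Psi=N_0\ket\Psi$, we have
\begin{equation}
\label{eq:twocuts}
\sqrt p\le\sum_{i=1,2}\big\|(\hat Q_i-\nu_0^{(i)})\ket\Psi\big\| .
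\end{equation}

We treat one cut and drop its label. Let $\Pi$ project onto its zone, let $q$ belong to its reference walk, and set $\zeta=e^{1.2hL-r}$. For a single-particle operator $X$, we write $\hat X=\sum_{xy}X_{xy}\hat f_x^\dagger\hat f_y$, which satisfies $\|\hat X\|\le\|X\|_1$. In Appendix \ref{app:Local}, we show that
\begin{align}
\label{eq:loc1}
\|q(1-\Pi)\|_1&\le2hL\zeta,\\
\label{eq:loc2}
\|\hat Q-\hat q\|&\le16\,hLr\lambda+28\,hLg\zeta .
\end{align}
By Eq.~\eqref{eq:loc1}, the truncation $q'=\Pi q\Pi$ obeys $\|\hat q-\hat q'\|\le4hL\zeta$.

By condition 3, $\hat q'\ket\Psi$ equals $(\Tr q'_{++})\ket\Psi$ plus a superposition of orthonormal particle-hole states. The amplitudes of these states are the matrix elements of $q'_{-+}$. This block has rank at most $2r$, so by Eq.~\eqref{eq:fluct} the superposition has norm at most $\sqrt{2r}\,\epsilon$. The same rank argument and Eq.~\eqref{eq:loc1} give
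\begin{equation}
\begin{gathered}
\|q_{-+}\|_1\le2r\epsilon+2hL\zeta,\\
|\Tr q'_{++}-\Tr q_{++}|\le2hL\zeta .
\end{gathered}
\end{equation}
We may assume $16r\epsilon^2<1$, as Eq.~\eqref{eq:main} is otherwise trivial. Collecting these estimates and using Eq.~\eqref{eq:mean}, we find
\begin{equation}
\begin{split}
\big\|(\hat Q-\nu_0)\ket\Psi\big\|\le{}&\sqrt{2r}\,\epsilon+\frac{2r\epsilon^2}{\sqrt{1-\epsilon^2}}\\
&+(8+28g)hL\zeta+16\,hLr\lambda .
\end{split}
\end{equation}
The second term is at most $(2/\sqrt{15})\sqrt r\,\epsilon$. The third is at most $\epsilon/15$, by Eq.~\eqref{eq:r}. Because $\sqrt2+2/\sqrt{15}+1/15<2$, the first three terms sum to less than $2\sqrt r\,\epsilon$. Equation \eqref{eq:main} now follows from Eq.~\eqref{eq:twocuts}.

If the window ends on a hard wall in place of cut $2$, then $\hat Q_2=0$. The same run then measures the bulk invariant $\nu_0^{(1)}$ itself.

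As an example, take the interface of Ref.~\cite{Mugel}, where $J=\pi/3$, $\delta=0.42$, and $\theta_n$ rises from $0.15$ to $1.5$. We place the zones where $\theta_n$ is within $0.01$ of its limiting values. Appendix \ref{app:Gap} shows that $\nu_0^{(1)}-\nu_0^{(2)}=1$, and that we may use $\Delta=0.65$, for which $\kappa\approx0.331$. We can take $h=J+\delta$, $\lambda=0$ and $g=0.675L$. For $L=21$, Eqs.~\eqref{eq:r} and \eqref{eq:main} give $r=56$ and $p<4\times10^{-3}$. For $L=31$, they give $r=78$ and $p<10^{-5}$. After ten and a half periods, the window has therefore gained exactly one atom in more than $99.6\%$ of ideal runs.

\subsection*{Loading the bound states}

The count tolerates any additional states inside the gap. To isolate the states at $E=0$, we need $\Delta$ to lie below these as well. We consider non-interacting atoms, and assume that the whole walk, including the interface, has no quasienergy with $0<|E|<\Delta$.

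Let $Z$ project onto the $n_+<\infty$ states with $E=0$ and $\Gamma=+1$. Half a period later, these states span the range of $Z'=GZG^\dagger$. Initially, a cloud of $M$ atoms fills the $+$ orbitals of $M$ sites, and we denote the projector onto these orbitals by $\Lambda$. We apply $V$ and remove the atoms with $\Gamma=-1$. What remains is exactly the state with one atom in each of the $n_+$ bound states and no other atom, except with probability
\begin{equation}
\label{eq:load}
p\le M\epsilon^2+\Tr[Z(1-\Lambda)] .
\end{equation}
The last term is the weight of the bound states outside the cloud.

Indeed, $a^\dagger a=1$ and $c=0$ on the range of $Z$. Equation \eqref{eq:blocks} then gives $VZ=AZ=GZ$, so $Z'=VZV^\dagger$ projects onto a subspace of the $+$ orbitals. The final one-body density matrix is $\rho=V\Lambda V^\dagger$. The mean number of empty bound states is
\begin{equation}
\Tr[Z'(1-\rho)]=\Tr[Z(1-\Lambda)].
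\end{equation}
On the complement of $Z$ in the $+$ orbitals, $a^\dagger a\le\gamma^2$, so $\|A(1-Z)\|\le\epsilon$. The mean number of other atoms with $\Gamma=+1$ is therefore
\begin{equation}
\Tr[(P_+-Z')\rho]=\|A(1-Z)\Lambda\|_2^2\le M\epsilon^2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The sum of the two numbers is an observable with non-negative integer values. It vanishes only when the $+$ orbitals are in the desired state, and Markov's inequality gives Eq.~\eqref{eq:load}. Bound states with $\Gamma=-1$ are loaded in the same way, starting from the $-$ orbitals.

No knowledge of the bound state wave function is needed. One could also isolate the bound states as dark states of the losses used in Ref.~\cite{Rakovszky}. Removing the $-$ atoms after every half-step suppresses the amplitude at the gap edge by $\gamma^L\approx e^{-L\Delta^2/8}$ for small $\Delta$. The kicks achieve $\epsilon\le2e^{-L\Delta/2}$, which reduces the duration from order $\Delta^{-2}$ to order $\Delta^{-1}$.

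\section{Minimal number of time-steps}
\label{sec:Optimal}

In this section, we show that the exponent $2\kappa$ in Eqs.~\eqref{eq:main} and \eqref{eq:load} cannot be improved. We adapt the polynomial method of quantum query complexity \cite{Beals,Buhrman}.

Consider any protocol which applies $G$ or $G'$ to the atoms at most $L$ times. Its initial state and its other operations may depend on $L$ and $\Delta$, but not otherwise on the walk. These operations may be nonlocal, and may involve interactions, ancillas, measurements and feedback. For counting, we require that $\hat N$ be initially definite and commute with all their Kraus operators. Atoms then enter or leave the window only through the walk. For loading, we impose no such restriction. Let $p$ be the largest failure probability over the walks with $h=2\pi$ admitted in Sec.~\ref{sec:Detect}, with ideal zones. We will prove that
\begin{equation}
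\label{eq:lower}
p\ge\epsilon^2\ \ \text{(counting)},\qquad
p\ge\frac{\epsilon^2}{1+\epsilon^2}\ \ \text{(loading)}.
\end{equation}

A one-parameter family of walks suffices. Place the origin inside the window, outside both zones. Set $J_n=\delta_n=\pi/2$ for $n<0$, and $J_n=\delta_n=0$ for $n\ge0$. Set $\theta_n=0$ for $n\le0$, and $\theta_n=\pi$ for $n>0$. Finally, on the bond forming cut $1$, change the couplings to $J_n=\delta_n=u\in[-\pi,\pi]$.

The left half consists of decoupled dimers, each joining the orbitals $(n,+)$ and $(n+1,-)$. The dimer on the cut has quasienergies $\pm2u$. The orbital $(0,+)$ is a bound state with $E=0$, and all other states have $E=\pi$. For $|\cos u|\le\gamma$, the two halves extend to reference walks with gap $\Delta$. The block $c$ is a weighted right shift for the left one and the identity for the right one. Hence $\nu_0^{(1)}=1$ and $\nu_0^{(2)}=0$.

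The many-body half-step depends on $u$ only through the factor $e^{-iu\hat O}$. Here $\hat O=\hat f_x^\dagger\hat f_y+\text{H.c.}$, and $x,y$ are the orbitals of the dimer on the cut. The eigenvalues of $\hat O$ are $0$ and $\pm1$, however many atoms are present. For each measurement record, the unnormalised final state is thus a trigonometric polynomial in $u$ of degree at most $L$. The probability $\Phi(u)$ of any event has degree at most $2L$.

Averaging $\Phi$ over $\pm u$ and $\pi\pm u$ gives a non-negative polynomial $\bar\Phi(v)$ of degree at most $L$ in $v=\cos^2u$. Suppose that $\Phi\le p$ whenever $|\cos u|\le\gamma$. Then $|2\bar\Phi-p|\le p$ on $[0,\gamma^2]$. Chebyshev's extremal property states that a real polynomial of degree at most $L$, bounded by $1$ in modulus on $[-1,1]$, is at most $T_L(x)$ at any $x>1$ \cite{Rivlin}. In the variable $2v/\gamma^2-1$, it yields
\begin{equation}
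2\bar\Phi(1)-p\le p\,T_L\Big(\frac{2}{\gamma^2}-1\Big)=p\cosh(2\kappa L).
\end{equation}
Since $1+\cosh(2\kappa L)=2/\epsilon^2$, this means that
\begin{equation}
\label{eq:poly}
p\ge\epsilon^2\,\frac{\Phi(0)+\Phi(\pi)}{2}.
\end{equation}

For counting, let $\Phi$ be the probability that $N\ne N_0+1$. At $u=0$ and $u=\pi$, the half-steps commute with $\hat N$. Hence $\Phi(0)=\Phi(\pi)=1$, and the first bound follows.

For loading, let $\Phi$ be the probability that the $+$ orbital of the dimer on the cut is occupied at the end. For $|\cos u|\le\gamma$, this event is a failure, so $\Phi\le p$. At $u=0$ and $u=\pi$, the walk still has no quasienergy with $0<|E|<\Delta$. That orbital is now a state with $E=0$ which must be loaded, so $\Phi\ge1-p$. Equation \eqref{eq:poly} gives $p\ge\epsilon^2(1-p)$, which is the second bound.

The bounds also hold at quasienergy $\pi$. Adding $\pi$ to every $\theta_n$ sends $U$ to $-\sigma_2U\sigma_2$, and changes the half-steps only by a uniform spin rotation.

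The smallest attainable worst-case error of the count therefore lies between $\epsilon^2$ and $16r\epsilon^2$. At fixed $\Delta$, as $p\to0$, the number of half-steps which is necessary and sufficient is
\begin{equation}
L=\frac{\ln(1/p)}{2\kappa}+O\big(\ln\ln(1/p)\big).
\end{equation}
This is a worst-case statement, and a sequence tailored to one known walk can be faster.

\section{Pair of Jackiw-Rebbi states}
\label{sec:JR}

At $\delta=0$, a sign change of $\theta_n$ binds a pair of Jackiw-Rebbi states \cite{Jackiw} without topological protection. Mugel \emph{et al.}\ found that their quasienergies $\pm E$ decrease exponentially with the width of the interface \cite{Mugel}. They suggested recognising these states by the fact that they are not eigenstates of $\Gamma$.

This criterion can require a very long observation. If $\ket\psi$ has quasienergy $E\ne0,\pi$, the states $\ket{\psi_\pm}=(1\pm\Gamma)\ket\psi/\sqrt2$ have definite chirality, and
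\begin{equation}
U^t\ket{\psi_+}=\cos(Et)\ket{\psi_+}-i\sin(Et)\ket{\psi_-}.
\end{equation}
An atom in $\ket{\psi_+}$ therefore looks like a stationary chiral bound state for all $t\ll1/|E|$.

The count does not need to resolve the splitting. For $\delta=0$ and $0<|\theta|<\pi$, the uniform walk is gapped and its invariants vanish (Appendix \ref{app:Gap}). Equation \eqref{eq:count} gives $N=N_0$, whereas a single protected state gives $N=N_0\pm1$. The duration is set by the bulk gap, and does not grow with the width of the interface.

\section{Conclusions}

In Secs.~\ref{sec:Exp} and \ref{sec:Model}, we added uniform kicks to the atomic quantum walk, and obtained a sequence which reverses the chirality of all states outside a chosen gap. We showed in Secs.~\ref{sec:Topo} and \ref{sec:Detect} that, acting on a band insulator, it transfers $\nu_0$ or $\nu_\pi$ atoms with exponentially small fluctuations. One run per invariant therefore counts the protected states. If the bound states are spectrally isolated, the same sequence loads them and allows all other atoms to be removed. By Sec.~\ref{sec:Optimal}, both error exponents are optimal in the worst case.

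The scheme is more demanding than a single-particle walk. It needs counting with single-atom resolution, and clean filling of the two zones. If condition 3 fails with some probability, that probability must be added to Eq.~\eqref{eq:main}. Interactions may be strong at the interface, but our bound requires them to be weak inside the zones.

We have also assumed a spectral gap near the cuts. It would be interesting to know how fast the count converges when strong disorder closes this gap while the states remain localised, and whether an equally short sequence exists for a strongly interacting bulk.

\appendix

\section{the Chebyshev identity}
\label{app:Cheb}

Here we show that Eq.~\eqref{eq:rec} gives $F_L(x)=\epsilon T_L(x/\gamma)$. This identity is due to Ref.~\cite{YLC} and is proved in Ref.~\cite{Li}. We include a short argument in our conventions.

Set $\eta=\pi/L$ and $w=\sin(\Delta/2)$, and extend $t_j=w\tan(\eta j)$ to all integers $j$. These numbers are finite because $L$ is odd. Define an operator on sequences by
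\begin{equation}
2(\mathcal D\chi)_j=(1+it_j)\chi_{j+1}+(1-it_j)\chi_{j-1}.
\end{equation}
The sequences $\cos(m\eta j)$, with $m=0,2,\dots,L-1$, are linearly independent, even in $j$, and $L$-periodic. The operator $\mathcal D$ sends them to
\begin{equation}
\cos(m\eta)\cos(m\eta j)-iw\sin(m\eta)\tan(\eta j)\sin(m\eta j).
\end{equation}
For even $m\ge2$, the product $\tan y\,\sin(my)$ equals $-\cos(my)$ plus lower even cosine harmonics. This follows by induction from
\begin{equation}
\begin{split}
&\tan y\,[\sin(my)+\sin((m-2)y)]\\
&\qquad=\cos((m-2)y)-\cos(my).
\end{split}
\end{equation}
Hence $\mathcal D$ is triangular on the span of these sequences, with eigenvalues
\begin{equation}
x_m=\cos(m\eta)+iw\sin(m\eta)=\gamma\cos(m\eta-i\kappa).
\end{equation}

Let $\chi$ be an eigenvector in this span, with eigenvalue $x_m$. Since $\chi_{-1}=\chi_1$, the eigenvalue equation at $j=0$ gives $\chi_1=x_m\chi_0$. For $j\ge1$, it coincides with Eq.~\eqref{eq:rec}. Thus $\chi_j=\chi_0F_j(x_m)$ for $0\le j\le L$, and $\chi_0\ne0$. Periodicity now implies $F_L(x_m)=1$. We also have
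\begin{equation}
\epsilon T_L(x_m/\gamma)=\epsilon\cos(m\pi-i\kappa L)=1 .
\end{equation}
The polynomials $F_L(x)$ and $\epsilon T_L(x/\gamma)$ are odd, so they agree at all the points $\pm x_m$. These are $L+1$ distinct points on an ellipse. As both polynomials have degree at most $L$, they are equal.

\section{locality of the transferred charge}
\label{app:Local}

In this section, we derive Eqs.~\eqref{eq:loc1} and \eqref{eq:loc2} by a light cone argument of Lieb-Robinson type \cite{LR}. We regard the pulses as time intervals during which only on-site terms act. The tunnelling $H_S$ acts for a total time $L/2$. Let $V(t,t')$ be the single-particle propagator of the reference sequence.

Let $\ell(n)$ be the distance from site $n$ to the nearer of the two sites adjacent to the cut, so that the zone is $\ell<r$. We conjugate the single-particle Hamiltonian with the bounded weight $e^{\min(\ell,m)}$, where $m\ge0$. On-site terms are unchanged. The tunnelling acquires an anti-Hermitian part of norm at most $2h\sinh1<2.4h$. The conjugated forward and backward propagators therefore have norm at most $e^{1.2hL}$. For an orbital $x$ adjacent to the cut, this implies
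\begin{equation}
\label{eq:cone}
\big\|\Pi_{\ell\ge m}V(t,t')^\dagger\ket x\big\|\le e^{1.2hL-m},
\end{equation}
where $\Pi_{\ell\ge m}$ projects onto the indicated sites.

The current $I=i[H_S,\Theta]$ is a sum of four terms proportional to $\ket x\bra{x'}$, with $x,x'$ adjacent to the cut. Each coefficient has modulus at most $h$. Integrating over the tunnelling intervals, we have
\begin{equation}
q=\int dt\,V(t,0)^\dagger\,I\,V(t,0).
\end{equation}
We apply Eq.~\eqref{eq:cone} with $m=r$ to each rank one term. This gives $\|q(1-\Pi)\|_1\le(L/2)(4h)\zeta$, which is Eq.~\eqref{eq:loc1}.

Next, let $\hat{\mathcal U}(t)$ be the true many-body evolution, and consider
\begin{equation}
\hat{\mathcal U}(t')^\dagger\Big[\sum_yV(t,t')_{xy}\hat f_y\Big]\hat{\mathcal U}(t').
\end{equation}
At $t'=t$, this is the true Heisenberg operator $\hat f_x(t)$. At $t'=0$, it is the Heisenberg operator $\hat f_x^{\rm ref}(t)$ of the reference walk. In its derivative with respect to $t'$, the reference Hamiltonian cancels, and only the commutator with $\hat W(t')$ remains. Therefore
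\begin{equation}
\begin{split}
&\|\hat f_x(t)-\hat f_x^{\rm ref}(t)\|\\
&\quad\le\sum_y\int_0^t dt'\,|V(t,t')_{xy}|\,\|[\hat W(t'),\hat f_y]\| .
\end{split}
\end{equation}
There are four orbitals at each distance $\ell$. Using condition 2, with $|V_{xy}|\le1$ inside the zone and Eq.~\eqref{eq:cone} outside it, we bound the right hand side by
\begin{equation}
\label{eq:df}
4r\lambda+\frac{4g\zeta}{1-e^{-1}}\le4r\lambda+7g\zeta .
\end{equation}
The operators $\hat Q$ and $\hat q$ are time integrals of the same four bilinears, evaluated on $\hat f(t)$ and $\hat f^{\rm ref}(t)$ respectively. Each bilinear changes by at most twice Eq.~\eqref{eq:df}. The moduli of the coefficients integrate to at most $2hL$ in total. This proves Eq.~\eqref{eq:loc2}.

\section{gaps of the uniform walk}
\label{app:Gap}

For uniform couplings, set $\omega^2=J^2\cos^2k+\delta^2\sin^2k$. Taking half the trace of $U(k)$, with the Fourier convention of Ref.~\cite{Mugel}, gives
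\begin{equation}
\label{eq:disp}
\cos E=\cos\theta\cos2\omega-\delta\sin k\,\sin\theta\,\frac{\sin2\omega}{\omega}.
\end{equation}
At $\delta=0$, we have $|\cos E|\le|\cos\theta|$, so both gaps are open for $0<|\theta|<\pi$. The matrix $G(k)$ then depends on $k$ only through $\cos k$. Its entries cannot wind around the origin, and $\nu_0=\nu_\pi=0$.

Now let $0<\delta\le J\le\pi/2$ and $0\le\theta\le\pi/2$. Then $\delta\le\omega\le J$. On this interval, $\cos2\omega$ decreases, and $\sin(2\omega)/\omega$ is non-negative and decreases. Equation \eqref{eq:disp} thus implies
\begin{equation}
\label{eq:gapbound}
\cos\theta\cos2J-\sin\theta\sin2\delta\le\cos E\le\cos(\theta-2\delta).
\end{equation}
For $J=\pi/3$ and $\delta=0.42$, with $\theta=0.15$ or $\theta=1.5$, this gives $|\cos E|\le\cos0.66$. Both gaps are therefore at least $0.66$. Changing each $\theta_n$ by at most $0.01$ multiplies $U$, up to unitary equivalence, by a unitary whose phases are at most $0.01$. The gaps remain at least $0.65$, and the invariants do not change.

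By Eq.~\eqref{eq:gapbound}, the walk with $\theta=1.5$ can be deformed to $\delta=0$ without closing either gap, so its invariants vanish. The walk with $\theta=0.15$ can likewise be deformed to $\theta=0$. There $a=\cos\omega>0$, and
\begin{equation}
c=-i\,\frac{\sin\omega}{2\omega}\big[(J+\delta)S+(J-\delta)S^\dagger\big],
\end{equation}
where $S$ is the shift to the right. The first term in the bracket dominates, so $\nu_0=1$ and $\nu_\pi=0$. Up to our sign convention, this agrees with the phase diagram of Ref.~\cite{Mugel}.

\end{document}
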